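\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\parskip\smallskipamount
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
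\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title{On the lines in a nilpotent orbit closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lines through a general point of a projectivised nilpotent
orbit closure in a complex simple Lie algebra. By a theorem of Kwon, their
tangent directions form an integral subvariety of the contact hyperplane.
He asked when this subvariety has a Legendrian component. We answer this
question by computing its dimension for every orbit. A Legendrian component
exists except in $\frsl_2$, for the non-special symplectic orbits, for an
explicit family of rigid orthogonal orbits, and for two orbits in type $E_7$.
\end{abstract}

\maketitle

\tableofcontents

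%
\section{Introduction and notations}
%

Let $G$ be a simply connected complex simple group with Lie algebra $\frg$.
Let $\Ob\subset\frg$ be a non-zero nilpotent orbit, of dimension $2m$, and
let $e\in\Ob$. The projectivised orbit $\PP(\Ob)$ is a contact manifold. The
tangent directions of the lines in $\PP(\overline\Ob)$ through $[e]$ form a
projective variety which we denote by $F(\Ob)$. For the minimal orbit this is
the subadjoint variety, a classical example of a Legendrian variety.

For arbitrary orbits, $F(\Ob)$ has been studied by Kwon. He proves that it is
an integral subvariety of the projectivised contact hyperplane $\PP^{2m-3}$,
\cite[Theorem 1.1]{kw}. So its components have dimension at most $m-2$, and
the Legendrian components are those of dimension $m-2$. Problem~2 of
\cite{kw} asks for which orbits a Legendrian component exists.

Two sufficient conditions are recalled there. One is that $\PP(\Ob)$ itself
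contains a line. The other is that $\Ob$ is a Richardson orbit. By \cite{py},
the latter holds exactly if there is a linear space of dimension $m$ in
$\overline\Ob$. For the regular orbit all components have dimension $m-2$, as
follows from \cite{chm}. For the orbits of square zero in the classical Lie
algebras, the Legendrian components are counted in \cite[Theorem 1.2]{kw},
and some of these orbits have none.

Our aim is to solve Kwon's problem for all orbits and, more precisely, to
find $\dim F(\Ob)$. To state the result we need some notation. Set
$$
F_e:=\{y\in\frg\mid \C e+\C y\subseteq\overline\Ob\},
\qquad\mbox{so that}\qquad F(\Ob)=\PP(F_e/\C e).
$$

\begin{definition}
The {\em defect} of $\Ob$ is $\delta(\Ob):=m-\dim F_e$.
\end{definition}

Thus $\dim F(\Ob)=m-2-\delta(\Ob)$, where the empty set has dimension $-1$.
The definition makes sense for all nilpotent orbits of reductive Lie
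algebras. The zero orbit has defect $0$, and the defect is additive over the
simple factors.

Nilpotent orbits in $\frsp_N$ and $\frso_N$ are described by partitions
$\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ of $N$. We write $m_j$ for the
multiplicity of $j$ in $\lambda$.

\begin{definition}
(a) For a symplectic partition $\lambda$, let $c(\lambda)$ be the number of
indices $i$ such that $\lambda_i$ is odd and an odd number of
$\lambda_1,\dots,\lambda_{i-1}$ are even.

(b) For an orthogonal partition $\lambda$, set
$$
\nu(\lambda):=\tfrac12\sum_i\lfloor\lambda_i^2/4\rfloor\in\Z .
$$
We call $\lambda$ {\em critical} if each of $1,2,\dots,\lambda_1$ is a part
of $\lambda$, no odd part is repeated, and $\nu(\lambda)$ is odd.
\end{definition}

The symplectic orbits with $c(\lambda)=0$ are the special orbits in the sense
of Lusztig, see \cite[Section 6.3]{cm}.

\begin{ex}
(a) We have $c(4,1^2)=2$, $c(4,3^2,2,1^2)=2$ and $c(4,2,1^2)=0$.

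(b) The partitions $(2^2,1)$, $(3,2^4,1)$ and $(5,4^2,3,2^2,1)$ are critical.
The partitions $(3,2^2,1)$ and $(5,4^2,3,2^4,1)$ are not.
\end{ex}

\begin{theorem} (Theorem~\ref{thm:main})
We have $\delta(\Ob)=0$ apart from the following cases.
\begin{itemize}
\item[(i)] If $\frg=\frsp_N$ and $\Ob$ has partition $\lambda$, then
$\delta(\Ob)=c(\lambda)/2$.
\item[(ii)] If $\frg=\frso_N$ and $\Ob$ has a critical partition, then
$\delta(\Ob)=1$.
\item[(iii)] In type $E_7$, the orbit $4A_1$ has defect $2$ and the orbit
$D_4+A_1$ has defect $1$.
\end{itemize}
\end{theorem}

\begin{theorem} (Corollary~\ref{cor:legendre})
Let $\frg\ne\frsl_2$. Then $F(\Ob)$ has a Legendrian component if and only if
$\Ob$ is none of the following: a non-special symplectic orbit, an orthogonal
orbit with critical partition, one of the orbits $4A_1$ and $D_4+A_1$ in type
$E_7$.
\end{theorem}

In particular, the special symplectic orbits are recognised by their lines,
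and there are no exceptions in the types $G_2$, $F_4$, $E_6$ and $E_8$.

As in \cite{kw}, we lift lines to the Jacobson--Morozov resolution. We view
them as nilpotent Higgs fields on $\PP^1$, and our dimension count is
analogous to the one for the global nilpotent cone, \cite{la}, \cite{gi}. The
use of skew forms to control the sections of an orthogonal bundle goes back to
Mumford \cite{mu}. Our reference for nilpotent orbits is \cite{cm}. Simple
roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in
Bourbaki.

In Section~\ref{s:lower} we express the defect as the number of zeros of a
Pfaffian along a line. In the classical types these zeros are rank defects of
powers of a matrix, and parity arguments give lower bounds for $\delta(\Ob)$.
In Section~\ref{s:bundles} we construct lines attaining the bounds. We first
build Higgs fields on non-trivial bundles and then reglue the bundles until
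they become trivial. The two parts are combined in Section~\ref{s:main}, and
Section~\ref{s:appl} contains examples.

%
\section{Lower bounds via rank conditions}\label{s:lower}
%

%
\subsection{Pencils and their lifts}
%

A {\em pencil} for $\Ob$ is a linear map $\varphi:\C^2\to\frg$ whose image
lies in $\overline\Ob$ and meets $\Ob$. We regard it as a section of
$\frg\otimes\cO(1)$ over $\PP^1$. We say that $\Ob$ {\em contains a line} if
some pencil maps $\C^2\setminus0$ to $\Ob$.

Let $\cP$ be the variety of pencils. Its irreducible components are stable
under $\mathrm{GL}_2$, so they all meet the open set where
$\varphi(1,0)\in\Ob$. This set is a homogeneous bundle over $\Ob$ with fibre
$F_e$. Hence
\begin{equation}\label{eq:dimP}
\dim\cP=3m-\delta(\Ob).
\end{equation}

Let $R\subseteq G$ be a parabolic subgroup and let $Y\subseteq\overline\Ob$
be a smooth, irreducible, locally closed, $R$-stable cone which meets $\Ob$.
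Assume that $X:=G\times^RY$ has dimension $2m$. A {\em lift} of a pencil to
$X$ is a $\C^*$-equivariant map $\C^2\setminus0\to X$ lying over it. In other
words, it is a section $\sigma$ of the fibre bundle
$(X\times(\C^2\setminus0))/\C^*$ over $\PP^1$. We write $\cN_\sigma$ for the
normal bundle of this section.

\begin{lemma}\label{lm:lift}
The space of all lifts of pencils to $X$ is smooth at $\sigma$, of dimension
$2m+\deg\cN_\sigma$. Its map to $\cP$ has finite fibres.
\end{lemma}

\begin{proof}
As $\dim X=\dim\Ob$, the preimage of $\Ob$ in $X$ is an open $G$-orbit and a
finite covering of $\Ob$. This gives the second claim. It also shows that the
map $\frg\otimes\cO\to\cN_\sigma$ given by the action is generically
surjective. So all line bundle summands of $\cN_\sigma$ have degree $\ge0$,
and $H^1(\cN_\sigma)=0$. Therefore the space of sections is smooth at
$\sigma$ of dimension $\chi(\cN_\sigma)$, see \cite[II.1.7]{ko}.
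\end{proof}

Choose an $\frsl_2$-triple $(e,h,f)$ and let $\frg=\bigoplus\frg_j$ be the
grading by $\ad h$. Let $P$ and $L$ be the connected subgroups with Lie
algebras $\frg_{\ge0}$ and $\frg_0$. We have
$2m=2\dim\frg_{\ge2}+\dim\frg_1$. The Jacobson--Morozov resolution
$G\times^P\frg_{\ge2}\to\overline\Ob$ is proper and is an isomorphism over
$\Ob$, cf.~\cite{pa}. So every pencil $\varphi$ has a unique lift to it. This
lift gives a reduction of the trivial $G$-bundle to $P$, and thus an
$L$-bundle. Let $\cG_j$ and $\cG_{\ge j}$ be the vector bundles associated to
$\frg_j$ and $\frg_{\ge j}$. Then $\varphi$ is a section of $\cG_{\ge2}(1)$,
and we denote its image in $\cG_2(1)$ by $\varphi_2$.

For $a\in\frg_2$, let $\Pf(a)$ be the Pfaffian of the skew form
$(\xi,\eta)\mapsto\kappa(a,[\xi,\eta])$ on $\frg_{-1}$, where $\kappa$ is the
Killing form. (If $\frg_1=0$, then $\Pf=1$.) This is a relative invariant of
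$L$. Its degree is $\frac12\dim\frg_1$ and its weight is the sum of the roots
in $\frg_1$. It does not vanish on the open orbit $L\cdot e$.

\begin{definition}
The {\em defect} $\delta(\varphi)$ of a pencil is the number of zeros of
$\Pf(\varphi_2)$ on $\PP^1$, counted with multiplicities. Thus
\begin{equation}\label{eq:defect}
\delta(\varphi)=\deg\cG_1+\tfrac12\dim\frg_1\ \ge\ 0 .
\end{equation}
\end{definition}

Zeros occur only at points where $\varphi$ leaves $\Ob$. The order of a zero
does not change if we conjugate $\varphi$ by a $G$-valued function which is
holomorphic near that point.

\begin{prop}\label{prop:min}
The defect $\delta(\Ob)$ is the minimum of $\delta(\varphi)$ over all
pencils $\varphi$. In particular, $\delta(\Ob)=0$ if $\Ob$ contains a line.
\end{prop}

\begin{proof}
For the lift $\sigma$ of $\varphi$ to $G\times^P\frg_{\ge2}$ there is an exact
sequence
$$
0\to\cG_{\ge2}(1)\to\cN_\sigma\to\cG_{\ge1}^*\to0 .
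$$
Hence $\deg\cN_\sigma=\dim\frg_{\ge2}-\deg\cG_1=m-\delta(\varphi)$. By
Lemma~\ref{lm:lift}, the space of lifts has dimension $3m-\delta(\varphi)$ at
$\sigma$. This space is a countable union of varieties and maps bijectively
to $\cP$. So $\dim\cP$ is the maximum of the numbers $3m-\delta(\varphi)$, and
we conclude by \eqref{eq:dimP}.
\end{proof}

By Grothendieck's theorem \cite{gr}, the $L$-bundle of a pencil is induced by
a cocharacter $\mu$ of a maximal torus. A weight space of weight $\chi$ then
gives rise to line bundles of degree $\langle\chi,\mu\rangle$. Since $G$ is
simply connected, $\mu$ lies in the coroot lattice.

%
\subsection{The classical Lie algebras}
%

Let $\frg$ be $\frsp(V)$ or $\frso(V)$ and let $\lambda$ be the partition of
$\Ob$. Let $V=\bigoplus V_j$ be the grading by $h$ and $v_j:=\dim V_j$. For
$j\ge0$, the number $v_j$ counts the parts of $\lambda$ which are larger than
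$j$ and of the opposite parity. So $m_j=v_{j-1}-v_{j+1}$. Given a pencil, let
$E_j$ be the bundle associated to $V_j$. We have $E_{-j}\cong E_j^*$, and the
$j$th power
\begin{equation}\label{eq:power}
\varphi_2^{\,j}:E_{-j}\longrightarrow E_j(j)
\end{equation}
has full rank at a general point. Its determinant has $2r_j$ zeros, where
$$
r_j:=\deg E_j+\tfrac12\,jv_j\ \ge\ 0 .
$$

\begin{lemma}\label{lm:formula}
We have $\delta(\varphi)=\sum_{j\ge1}m_jr_j$.
\end{lemma}

\begin{proof}
As an $L$-module, $\frg_1\cong\bigoplus_{j\ge0}\Hom(V_j,V_{j+1})$. Since
$\deg E_0=0$, this gives $\deg\cG_1=\sum_{j\ge1}m_j\deg E_j$. Moreover,
$$
\sum_{j\ge1}jv_j(v_{j-1}-v_{j+1})=\sum_{j\ge0}v_jv_{j+1}=\dim\frg_1 .
$$
Now use \eqref{eq:defect}.
\end{proof}

\begin{lemma}\label{lm:lower}
{\rm (a)} If $\frg$ is symplectic, then $\delta(\Ob)\ge c(\lambda)/2$.

{\rm (b)} If $\frg$ is orthogonal and $\lambda$ is critical, then
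$\delta(\Ob)\ge1$.
\end{lemma}

\begin{proof}
(a) If $j$ and $v_j$ are both odd, then $r_j\ge\frac12$. The sum of the $m_j$
over these $j$ is $c(\lambda)$.

(b) Assume that $\delta(\varphi)=0$. As $m_j>0$ for $1\le j\le\lambda_1$, all
$r_j$ vanish and all maps \eqref{eq:power} are isomorphisms. The decomposition
into primitive parts with respect to $\varphi_2$ therefore holds in every
fibre. It writes $E_0$ as an orthogonal direct sum of subbundles of ranks
$m_1,m_3,m_5,\dots$. The non-zero summands are self-dual line bundles, so
$E_0$ is trivial.

In the usual coordinates, the coroot lattice consists of the integer vectors
with even sum. The coordinates of $\mu$ belonging to $V_0$ are zero. The
other coordinates are, up to sign, the degrees of the summands of the $E_j$
with $j\ge1$. So $\sum_{j\ge1}\deg E_j=-\frac12\sum_{j\ge1}jv_j$ is even. The
positive eigenvalues of $h$ on a Jordan block of size $a$ add up to
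$\lfloor a^2/4\rfloor$. Hence $\nu(\lambda)$ is even, a contradiction.
\end{proof}

%
\subsection{Two orbits in type $E_7$}
%

\begin{lemma}\label{lm:E7}
In type $E_7$ we have $\delta(4A_1)\ge2$ and $\delta(D_4+A_1)\ge1$.
\end{lemma}

\begin{proof}
Since $L$ has a dense orbit in $\frg_2$, a relative invariant is determined by
its weight up to a scalar. A relative invariant of degree $d$ and weight
$\chi$ has $d+\langle\chi,\mu\rangle$ zeros along $\varphi_2$. So it has a
zero if $d$ is odd and $\chi$ is twice a weight.

For $4A_1$, the weighted Dynkin diagram has label $1$ at $\alpha_2$ and
$\alpha_7$ and label $0$ elsewhere. The derived group of $L$ is $\SL_6$. Up to
duals,
$$
\frg_1=\Lambda^3\C^6\oplus\C^6,\qquad \frg_2=\frg_\theta\oplus\Lambda^2\C^6,
$$
where $\theta=\omega_2-\omega_7$ is the highest root of $E_6$. The average
weights of the two summands of $\frg_1$ are the projections of $\alpha_2$ and
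$\alpha_7$ to the span of $\omega_2$ and $\omega_7$. They are
$\frac12\omega_2-\frac12\omega_7$ and $-\frac12\omega_2+\frac76\omega_7$. So
$\Pf$ has weight $7\omega_2-3\omega_7$. The coordinate $t$ on $\frg_\theta$
has weight $\theta$, and the cubic Pfaffian $q$ on $\Lambda^2\C^6$ has weight
$2\omega_7$. Hence, up to a scalar,
\begin{equation}\label{eq:4A1}
\Pf=t^7q^2 .
\end{equation}
As $q(\varphi_2)$ has a zero, we get $\delta(\varphi)\ge2$.

For $D_4+A_1$, the labels at $\alpha_1,\dots,\alpha_7$ are $2,1,1,0,0,0,1$.
The derived group of $L$ is $\SL_4$. The space $\frg_1$ is the sum of three
four-dimensional modules, with lowest weights $\alpha_2$, $\alpha_3$ and
$\alpha_7$. Its roots add up to
$$
4\alpha_2+4\alpha_3+7\alpha_4+6\alpha_5+5\alpha_6+4\alpha_7 .
$$
The space $\frg_2$ is the sum of $\Lambda^2\C^4$ and the root spaces of
$\alpha_1$, $\beta_2$ and $\beta_3$, where
$\beta_i=\alpha_i+\alpha_4+\alpha_5+\alpha_6+\alpha_7$. Let $t_i$ be the
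coordinate on $\frg_{\beta_i}$. The quadratic Pfaffian $q$ on $\Lambda^2\C^4$
has weight $2\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6$. Comparing
weights, we get $\Pf=t_2^2t_3^2q$ up to a scalar. Its factor $t_2q$ has degree
$3$ and weight $2\omega_2-2\omega_1$, so it has a zero along $\varphi_2$.
\end{proof}

%
\section{Pencils via vector bundles}\label{s:bundles}
%

%
\subsection{Regluing}
%

A {\em Higgs bundle} $(E,\varphi)$ consists of a vector bundle $E$ on $\PP^1$
with a non-degenerate symmetric or skew form $\langle\ ,\ \rangle$ and a
nilpotent, skew-adjoint map $\varphi:E\to E(1)$. Its {\em type} is the Jordan
type of $\varphi$ at a general point. The points where $\varphi$ has this
Jordan type are called {\em ordinary}. The Higgs bundle is {\em uniform} if
all points are ordinary. The filtration $V_{\ge j}$ depends only on $e$. It
thus defines subbundles $E_{\ge j}$ over the ordinary points, and these extend
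to subbundles over $\PP^1$. We put $E_j=E_{\ge j}/E_{\ge j+1}$. If $E$ is
trivial, then $\varphi$ is a pencil and the $E_j$ are the bundles of
Section~\ref{s:lower}.

Set $S(E):=H^0(E(-1))$. As $E$ is self-dual, it is trivial if and only if
$S(E)=0$. A bilinear form on $S(E)$ is called {\em admissible} if it is a
finite sum of forms
$$
(s,s')\longmapsto\langle y\,s(p),s'(p)\rangle ,
$$
where $p$ is an ordinary point and $y$ is a skew-adjoint endomorphism of the
fibre at $p$ which commutes with $\varphi(p)$. Here $\cO(1)$ is trivialised at
$p$ in any way.

\begin{lemma}\label{lm:reglue}
Let $b$ be an admissible form, given by points $p_i$ and endomorphisms $y_i$.
There is a holomorphic family of Higgs bundles $(E^\epsilon,\varphi)$ with
$E^0=E$ and with the following properties.
\begin{itemize}
\item[(i)] The family is constant outside the $p_i$, the $p_i$ remain
ordinary, and the $E^\epsilon_{\ge j}$ form families of subbundles.
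\item[(ii)] For small $\epsilon\ne0$ we have
$\dim S(E^\epsilon)\le\dim\ker b$. The limit of $S(E^\epsilon)$ for
$\epsilon\to0$ is contained in $\ker b$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the $p_i$ are distinct. Near $p_i$ choose a coordinate
$z_i$ and a holomorphic frame in which the form and $\varphi$ are constant.
This is possible because orbit maps are submersions. Define $E^\epsilon$ by
regluing a disc around $p_i$ with the function $\exp(\epsilon y_i/z_i)$. This
function is an isometry and commutes with $\varphi$, which gives (i).

For small $\epsilon$, the groups $H^0$ and $H^1$ of $E^\epsilon(-1)$ are the
kernel and cokernel of a holomorphic matrix $A(\epsilon)$. The map
$\ker A(0)\to\coker A(0)$ induced by $A'(0)$ is the cup product with the class
of $(y_i/z_i)_i$. Serre duality identifies $H^1(E(-1))$ with $S(E)^*$, the
pairing being a sum of residues. After rescaling the $y_i$, the cup product
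therefore becomes the form $b$. If $s(\epsilon)$ is a holomorphic family with
$A(\epsilon)s(\epsilon)=0$, then differentiation gives $s(0)\in\ker b$. This
proves (ii).
\end{proof}

%
\subsection{Symplectic bundles}
%

\begin{lemma}\label{lm:sp}
Let $(E,\varphi)$ be a symplectic Higgs bundle with $H^0(E_{\ge0}(-1))=0$.
Then finitely many regluings at general points make $E$ trivial.
\end{lemma}

\begin{proof}
The hypothesis is preserved for small $\epsilon$, by semicontinuity. By
Lemma~\ref{lm:reglue} and induction on $\dim S(E)$, it is enough to find a
non-zero admissible form when $S(E)\ne0$.

Let $0\ne s\in S(E)$ and let $p$ be a general point. Write $V$ for the fibre
at $p$ and grade it by an $\frsl_2$-triple containing $e=\varphi(p)$. By the
hypothesis, the lowest non-zero component $v$ of $s(p)$ lies in $V_{-j}$ for
some $j\ge1$. The form $\langle e^j\cdot\,,\cdot\rangle$ is non-degenerate on
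the intersection of $V_{-j}$ with each isotypic component. The commutant of the
triple acts on these intersections as the product of their full matrix
algebras. So it contains an element $a$ with $\langle e^jav,v\rangle\ne0$.

The map $x=e^ja$ commutes with $e$ and has degree $2j$. Hence
$\langle xs(p),s(p)\rangle=\langle xv,v\rangle\ne0$. Its skew-adjoint part $y$
also commutes with $e$. As the form is skew, we have
$\langle ys(p),s(p)\rangle=\langle xs(p),s(p)\rangle\ne0$.
\end{proof}

For integers $a\ge b$ let
$$
C(a,b):=\cO(a)\oplus\cO(a-1)\oplus\dots\oplus\cO(b),
$$
with $\varphi$ mapping each summand $\cO(i)$, $i>b$, identically to
$\cO(i-1)\otimes\cO(1)$. It has a single Jordan block at every point. We give
dual bundles the negative transposed map.

\begin{prop}\label{prop:sp}
For every symplectic partition $\lambda$ there is a pencil of defect
$c(\lambda)/2$.
\end{prop}

\begin{proof}
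Group the odd parts into equal pairs. Group the even parts, in decreasing
order, into consecutive pairs $(2k,2l)$, adding a part $0$ if necessary. We
attach a graded symplectic Higgs bundle to each pair.

To $(2k+1,2k+1)$ we attach $C(k,-k)\oplus C(k,-k)^*$.

For $(2k,2l)$ put $I=C(l,1-l)\oplus C(l,1-l)^*$ and $A=C(k-1,l)$, where $I=0$
if $l=0$ and $A=0$ if $k=l$. We attach $A\oplus I\oplus A^*$, placing $A$ in
the degrees $1-2k,\dots,-1-2l$ of the grading and $I$ in the degrees
$1-2l,\dots,2l-1$. If $k>l$ we extend $\varphi$ as follows. Let $t$ be a
non-zero section of $\cO(1)$. For $l>0$, the last summand $\cO(l)$ of $A$ is
mapped to the first graded piece $\cO(l)\oplus\cO(l-1)$ of $I$ by $(t,1)$, and
the map from $I$ to $A^*$ is determined by skew-adjointness. For $l=0$, the last
summand of $A$ is mapped to its dual by $t$. In both cases the map
\eqref{eq:power} is an isomorphism for $j<2l$, and it is a non-zero multiple
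of $t$ for odd $j$ with $2l<j<2k$. So the type is $(2k,2l)$ and the grading
splits the filtration $E_{\ge j}$.

Let $E$ be the sum over all pairs. It has type $\lambda$. We have
$r_j=\frac12$ if $j$ and $v_j$ are odd, and $r_j=0$ otherwise. The summands of
$E_j$ have degree at most $(1-j)/2$, so $H^0(E_{\ge0}(-1))=0$. Regluing does
not change the degrees of the $E_j$. The claim follows from
Lemmata~\ref{lm:sp} and~\ref{lm:formula}.
\end{proof}

The orthogonal case will be built from the following twisted version.

\begin{lemma}\label{lm:W}
Let $k\ge1$ and $p_0\in\PP^1$. The bundle $W_k=\cO(1)^k\oplus\cO^k$ carries a
symplectic form with values in $\cO(1)$ and a skew-adjoint map
$\psi:W_k\to W_k(1)$ such that $\psi$ is nilpotent with a single Jordan block
at every point, and such that evaluation at $p_0$ gives an isomorphism
$$
H^0(W_k(-1))\longrightarrow (W_k)_{p_0}/\im\psi(p_0)^k .
$$
\end{lemma}

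\begin{proof}
Start with $W=C(k,1-k)$, and call its map $\psi$. Pairing $\cO(i)$ with
$\cO(1-i)$ with sign $(-1)^i$ gives a symplectic form with values in $\cO(1)$
for which $\psi$ is skew-adjoint. Let $W'\subset W$ be the sheaf of sections
whose value at $p_0$ lies in the Lagrangian subspace $\im\psi(p_0)^k$. It is
stable under $\psi$, and the form restricts to a non-degenerate form on $W'$
with values in $\cO(1)(-p_0)\cong\cO$. Moreover, $W'_{\ge0}=C(0,1-k)$.

By Lemma~\ref{lm:sp} we can make $W'$ trivial by regluing away from $p_0$. We
reglue $W$ in the same way. Then $W'(-1)$ has no cohomology, so
$H^0(W(-1))\cong W/W'$ and $H^1(W(-1))=0$. As $W^*\cong W(-1)$, the second
equation implies $W\cong\cO(1)^k\oplus\cO^k$.
\end{proof}

In particular, $H^0(W_k(-1))$ has a basis $w_0,\dots,w_{k-1}$ such that
$w_i(p_0)$ lies in $\im\psi(p_0)^i$ but not in $\im\psi(p_0)^{i+1}$.

%
\subsection{Orthogonal blocks}
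%

\begin{definition}
A uniform orthogonal Higgs bundle is an {\em even block} if it has a
non-degenerate admissible form. It is an {\em odd block} if it has an
admissible form whose kernel is spanned by a section $s$ with
$s(p)\notin\im\varphi(p)$ for some point $p$.
\end{definition}

\begin{lemma}\label{lm:blocks}
The following blocks exist.
\begin{itemize}
\item[(a)] Blocks of the types $(2k,2k)$ and $(2k+1,2k-1)$ with the parity of
$k$, for $k\ge1$. If $k$ is odd, then
$s(p)\notin\ker\varphi(p)+\im\varphi(p)$ for general $p$.
\item[(b)] Blocks of type $(2k+1,2k+1)$ of both parities, for $k\ge0$, and an
even block of type $(1)$.
\item[(c)] Odd blocks of the types $(5,1)$ and $(7,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U=C(0,-1)$, with its symplectic form with values in $\cO(-1)$. Call
its nilpotent map $n$, and let $u$ generate the summand $\cO$. The bundle
$E=W_k\otimes U$ is orthogonal. The map $\varphi=\psi\otimes1$ has type
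$(2k,2k)$ everywhere. By the Clebsch--Gordan rule,
$\varphi=\psi\otimes1+1\otimes n$ has type $(2k+1,2k-1)$ everywhere.

The $w_i\otimes u$ form a basis of $S(E)$. For even $r$, the endomorphism
$y=\psi^r\otimes n$ of the fibre at $p_0$ is skew-adjoint and commutes with
$\varphi$ in both cases. Up to a non-zero factor, the matrix of its form is
$(\langle\psi^rw_i,w_l\rangle(p_0))_{i,l}$. The entry is zero if $r+i+l>2k-1$
and non-zero if $r+i+l=2k-1$. For even $k$, take $r=k$. Then the form is
non-degenerate. For odd $k$, take $r=k-1$. Then the form is non-degenerate on
the span of $w_1,\dots,w_{k-1}$. Being skew, it has a kernel, and this is
spanned by $s=w\otimes u$ for some $w$ involving $w_0$. At $p_0$, this section
generates a Jordan block of maximal size. So it does not lie in
$\ker\varphi+\im\varphi$ there, and this is an open condition.

(b) Let $V=\Sym^k\C^2\oplus\Sym^{k-1}\C^2$, viewed as pairs of forms in $X$
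and $Y$. For $v=aX+bY$ define
$$
\psi(v)(f,g)=(vg,\ a\,\partial_Yf-b\,\partial_Xf).
$$
The map $\psi$ is $\SL_2$-equivariant and $\psi(X)$ is a single nilpotent
Jordan block. Hence so is $\psi(v)$ for all $v\ne0$. Its kernel is spanned by
$(v^k,0)$, and its image consists of the pairs with $v\mid f$.

The trivial bundle with fibre $V\oplus V^*$ is an even block, and so is $\cO$.
Now let $E=V(1)\oplus V^*(-1)$, so that $S(E)=V$. Every $\psi(v)$-invariant
skew form on $V$ is admissible, since it can be viewed as a map $y:V\to V^*$.
The quotient $V/\ker\psi(v)$ is a Jordan block of even size and has an invariant
symplectic form. We thus get an admissible form with kernel spanned by
$(v^k,0)$. This vector is not in $\im\psi(v')$ if $v'$ is not a multiple of
$v$.

(c) The bundles $\Lambda^2W_2\otimes\cO(-1)$ and $\Sym^2W_2\otimes\cO(-1)$ are
orthogonal and uniform, of types $(5,1)$ and $(7,3)$. In the first case $S(E)$
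is spanned by $w_0\wedge w_1$. At $p_0$ it has a non-zero component of lowest
degree, so it is not in $\im\varphi$.

In the second case $S(E)$ has the basis $w_0^2$, $w_0w_1$, $w_1^2$. At $p_0$,
their lowest components have degrees $-6$, $-4$, $-2$. Take $y=\varphi(p_0)^3$.
The value of its form on $(w_0w_1,w_1^2)$ depends only on the lowest
components. If $x_0,\dots,x_3$ is a graded basis of $(W_2)_{p_0}$ with
$\psi x_i=x_{i+1}$, then $\varphi^3(x_0x_1)=3x_2^2+4x_1x_3$, and this pairs
non-trivially with $x_1^2$. So the form has rank $2$, and its kernel is
spanned by a section involving $w_0^2$. This section is not in $\im\varphi$ at
$p_0$.
\end{proof}

\begin{lemma}\label{lm:sum}
A sum of blocks with an even number of odd summands is an even block. If there
is an even block of type $\lambda$, then each orthogonal orbit with partition
$\lambda$ contains a line.
\end{lemma}

\begin{proof}
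For the first claim it is enough to consider two odd blocks, with forms $b_i$
and sections $s_i$. At a general point $p$ we have
$s_i(p)\notin\im\varphi_i(p)=(\ker\varphi_i(p))^\perp$. Choose
$f_i\in\ker\varphi_i(p)$ with $\langle f_i,s_i(p)\rangle\ne0$. The
skew-adjoint map
$y=\langle f_1,\cdot\rangle f_2-\langle f_2,\cdot\rangle f_1$ commutes with
$\varphi(p)$, and its form $b$ satisfies $b(s_1,s_2)\ne0$. So $b$ is
non-degenerate on the kernel of $b_1+b_2$. Hence $b_1+b_2+\tau b$ is
non-degenerate for small $\tau\ne0$.

By Lemma~\ref{lm:reglue}, an even block can be reglued to a trivial bundle,
and it stays uniform. If there are two orbits with partition $\lambda$, they
are interchanged by the full orthogonal group.
\end{proof}

Recall that an orbit is {\em rigid} if it is not induced from a proper Levi
subalgebra. An orthogonal orbit is rigid if and only if each of
$1,\dots,\lambda_1$ is a part of $\lambda$ and no odd part has multiplicity
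exactly $2$, see \cite[Section 7.3]{cm}. In particular, critical partitions
are rigid.

\begin{prop}\label{prop:so}
Let $\Ob$ be a non-zero rigid orthogonal orbit with partition $\lambda$.
\begin{itemize}
\item[(a)] If $\lambda$ is not critical, then $\Ob$ contains a line.
\item[(b)] If $\lambda$ is critical, there is a uniform Higgs bundle of type
$\lambda$ with $S(E)=\C s$, where
$s(p)\notin\ker\varphi(p)+\im\varphi(p)$ for general $p$.
\item[(c)] If $\lambda$ is critical, then $\delta(\Ob)=1$.
\end{itemize}
\end{prop}

\begin{proof}
For each $k\ge1$ such that the number of odd parts $\ge2k+1$ is odd, take one
block of type $(2k+1,2k-1)$. These blocks use an odd size $j\ge3$ at most
twice, and the number of uses is congruent to $m_j$ modulo $2$. They use the
size $1$ at most once. As all sizes up to $\lambda_1$ occur in $\lambda$, the
parts used are available. The remaining parts form equal pairs and at most one
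single part $1$. For these we take the blocks of Lemma~\ref{lm:blocks}(a) and
the even blocks of Lemma~\ref{lm:blocks}(b). Since
$$
\nu(2k,2k)=\nu(2k+1,2k-1)=k^2,\qquad \nu(2k+1,2k+1)=k(k+1),
$$
the number of odd blocks is congruent to $\nu(\lambda)$ modulo $2$.

(a) If $\nu(\lambda)$ is even, we apply Lemma~\ref{lm:sum}. Otherwise some odd
part is repeated, and so it occurs at least three times. Then one of our
blocks has type $(2k+1,2k+1)$. We replace it by the odd block of that type and
apply Lemma~\ref{lm:sum}.

(b) Here the sum consists of an even block and one odd block from
Lemma~\ref{lm:blocks}(a). By Lemma~\ref{lm:reglue}, regluing gives
$\dim S(E)\le1$. By Lemma~\ref{lm:lower}(b), $E$ is not trivial. Its section is
close to that of the odd block, so it has the required property.

(c) Take $(E,\varphi)$ from (b). As it is uniform, all $r_j$ are zero. Let $p$
be general and let $f$ be a general vector of
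$\ker\varphi(p)\cap\im\varphi(p)$. It is isotropic and
$\langle f,s(p)\rangle\ne0$. It lies in $E_{\ge1}$ but not in $E_{\ge2}$,
because $2$ is a part of $\lambda$. Extend $f$ as a constant in a frame near
$p$ in which the form and $\varphi$ are constant, and let $z$ be a coordinate
at $p$.

Let $E^-\subset E$ be the sheaf of sections orthogonal to $f$ at $p$, and let
$E'$ be generated by $E^-$ and $f/z$. The form is non-degenerate on $E'$, and
$\varphi$ preserves $E'$. We have $E\cap E'=E^-$ and $E+E'=(E^-)^*$. As
$H^0(E^-(-1))=0$, Serre duality and Riemann--Roch show that $H^0((E+E')(-1))$
has dimension $1$. So it is spanned by $s$. Since $s$ is not a section of
$E^-(-1)$, we get $S(E')=0$. Thus $\varphi$ defines a pencil on $E'$.

We have $E'_{\ge j}=E_{\ge j}$ for $j\ge2$, while $E'_{\ge1}$ is generated by
$E_{\ge1}$ and $f/z$. So this pencil has $r_1=1$ and $r_j=0$ for $j\ge2$. Its
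defect is $m_1=1$. Now use Lemma~\ref{lm:lower}(b).
\end{proof}

%
\subsection{Induced orbits}
%

Let $Q\subset G$ be a parabolic subgroup with Levi factor $M$, and write
$\frq=\frm\oplus\frn$. For a nilpotent $M$-orbit $\Ob'$, the induced orbit
$\Ob=\Ind(\Ob')$ is the one meeting $\Ob'+\frn$ in a dense open set. It
satisfies $\dim\Ob=\dim\Ob'+2\dim\frn$. Every nilpotent orbit is induced from
a rigid orbit in some Levi subalgebra, possibly $\frg$ itself. In type $A$
only the zero orbit is rigid. See \cite[Chapter 7]{cm} for these facts.

\begin{lemma}\label{lm:ind}
We have $\delta(\Ind(\Ob'))\le\delta(\Ob')$.
\end{lemma}

\begin{proof}
Choose $e\in\Ob\cap(e'+\frn)$ with $e'\in\Ob'$. As
$\overline{\Ob'}+\frn\subseteq\overline\Ob$, we have
$F_{e'}+\frn\subseteq F_e$.
\end{proof}

The inequality can be strict, because a non-trivial $M$-bundle may extend to a
trivial $G$-bundle. Let $\alpha$ be a long root of $\frn$. Denote by
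$\mathcal M$ the adjoint bundle of the $M$-bundle given by the cocharacter
$-\alpha^\vee$.

\begin{lemma}\label{lm:twist}
Let $\varphi$ be a section of $\mathcal M(1)$ with all values in $\Ob'$.
Assume that $[\varphi(p),\frg_{-\alpha}]\ne0$ for some $p$. Then
$\delta(\Ind(\Ob'))=0$.
\end{lemma}

\begin{proof}
Consider the subgroup $\SL_2$ belonging to $\alpha$, and its Borel subgroup
$B_\alpha\subset Q$ with root $\alpha$. The bundle $\SL_2\to\PP^1$ is a
reduction of the trivial $\SL_2$-bundle to $B_\alpha$, and its torus bundle is
given by $-\alpha^\vee$. It induces a reduction of the trivial $G$-bundle to
$Q$. Let $\mathcal Q$ and $\mathcal U$ be the bundles associated to $\frq$ and
$\frn$. Then $\mathcal Q/\mathcal U=\mathcal M$.

As a $B_\alpha$-module, $\frn=\frg_\alpha\oplus\frn'$, where $\frn'$ is the
sum of the other root spaces. The first summand gives $\cO(-2)$. As $\alpha$ is
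long, the second gives an iterated extension of line bundles of degree
$\ge-1$. Hence $H^1(\mathcal U(1))=0$, and $\varphi$ lifts to a section of
$\mathcal Q(1)$. Moreover, if $e'=\varphi(p)$, the values at $p$ of these lifts
fill an affine hyperplane $H\subset e'+\frn$ parallel to $\frn'$.

We claim that $H$ meets $\Ob=\Ind(\Ob')$. Otherwise $H$ is an irreducible
component of the proper closed subset $(e'+\frn)\setminus\Ob$. So it is stable
under the connected centraliser of $e'$ in $M$, and
$[e',\frn']\subseteq\frn'$. The annihilator of $\frn'$ in the opposite
nilradical is $\frg_{-\alpha}$. This line is then stable under $\ad e'$. As
$e'$ is nilpotent, we get $[e',\frg_{-\alpha}]=0$, a contradiction.

We have thus found a pencil for $\Ob$ with a lift $\sigma$ to
$G\times^Q(\Ob'+\frn)$. The bundle $\cN_\sigma$ has a filtration with quotients
$\mathcal U(1)$, $\mathcal M/\ker(\ad\varphi)$ and $\mathcal U^*$. The middle
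one has the non-degenerate skew form $\kappa(\varphi,[\cdot\,,\cdot])$ with
values in $\cO(1)$, so its degree is $\frac12\dim\Ob'$. Hence
$\deg\cN_\sigma=\dim\frn+\frac12\dim\Ob'=m$. Lemma~\ref{lm:lift} gives
$\dim\cP\ge3m$, and so $\delta(\Ob)=0$.
\end{proof}

\begin{cor}\label{cor:twist}
Let $\frso_N\subset\frso_{N+2}$ be subalgebras of $\frg$ given by two
subdiagrams of the Dynkin diagram which differ by the simple root $\alpha$.
Let $\frm$ be a standard Levi subalgebra which contains $\frso_N$ but not
$\frg_\alpha$. If $\Ob'\subset\frm$ meets an orbit of $\frso_N$ with critical
partition, then $\delta(\Ind(\Ob'))=0$.
\end{cor}

\begin{proof}
The bundle of Proposition~\ref{prop:so}(b) is
$\cO(1)\oplus\cO^{N-2}\oplus\cO(-1)$, and $s$ spans the summand $\cO(1)$.
Write $\alpha=\varepsilon_0-\varepsilon_1$ in the usual coordinates for
$\frso_{N+2}$. This root is long. The cocharacter $-\alpha^\vee$ defines the
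same orthogonal bundle on $\C^N$, with $\cO(1)$ of weight $\varepsilon_1$. So
$\varphi$ is a section of $\mathcal M(1)$ with values in $\Ob'$. Under
$\frso_{N+2}\cong\Lambda^2\C^{N+2}$, the space $\frg_{-\alpha}$ is spanned by
$x\wedge s$, where $x$ has weight $-\varepsilon_0$. We have
$[\varphi,x\wedge s]=x\wedge\varphi s\ne0$, so Lemma~\ref{lm:twist} applies.
\end{proof}

%
\section{The dimension of $F(\Ob)$}\label{s:main}
%

It remains to treat the rigid orbits of the exceptional Lie algebras. We use
their classification, see \cite{ge}. All non-zero ones are named in the next
proof.

\begin{lemma}\label{lm:exc}
The orbit $4A_1$ in type $E_7$ has defect $2$. Every other non-zero rigid
orbit of an exceptional Lie algebra contains a line.
\end{lemma}

\begin{proof}
To find a line, it is enough to find one in an orbit of a subalgebra. Both
non-zero nilpotent orbits of $\frsl_3$ contain a line: take
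$\C E_{12}+\C E_{13}$, and the pencil $\psi$ with $k=1$ from the proof of
Lemma~\ref{lm:blocks}(b). Adding pencils, we get a line in each non-zero
nilpotent orbit of a sum of copies of $\frsl_3$.

In type $G_2$ the rigid orbits are $A_1$ and $\tilde A_1$. The first meets
$\frsl_3$. For the second, choose a short root $\beta$ and a long root $\gamma$
with $\langle\beta,\gamma^\vee\rangle=1$. The subgroup $\SL_2$ belonging to
$\gamma$ is transitive on the non-zero vectors of
$\frg_\beta\oplus\frg_{\beta-\gamma}$.

In type $F_4$ the rigid orbits are $A_1$, $\tilde A_1$, $A_1+\tilde A_1$,
$A_2+\tilde A_1$ and $\tilde A_2+A_1$. They all meet the subalgebra of type
$A_2+\tilde A_2$.

In type $E_6$ the rigid orbits are $A_1$, $3A_1$ and $2A_2+A_1$. In type $E_7$
they are $4A_1$ and six orbits which meet the Levi subalgebra $E_6$, namely
$A_1$, $2A_1$, $(3A_1)'$, $A_2+2A_1$, $(A_3+A_1)'$ and $2A_2+A_1$. The last one
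meets the subalgebra $3A_2$ of $E_6$. The first five meet the Levi subalgebra
$\frso_{10}$ of $E_6$, with partitions
$$
(2^2,1^6),\quad(2^4,1^2),\quad(3,2^2,1^3),\quad(3^3,1),\quad(5,2^2,1).
$$

In type $E_8$ there are $17$ non-zero rigid orbits. They meet $\frso_{16}$,
with the following partitions.
$$
\begin{array}{ll|ll}
A_1&(2^2,1^{12})& 2A_2+2A_1&(3^5,1)\\
2A_1&(2^4,1^8)& A_3+2A_1&(4^2,3,1^5)\\
3A_1&(2^6,1^4)& D_4(a_1)+A_1&(5,3,2^2,1^4)\\
4A_1&(3,2^4,1^5)& A_3+A_2+A_1&(5,3^2,2^2,1)\\
A_2+A_1&(3^2,2^2,1^6)& 2A_3&(5,4^2,1^3)\\
A_2+2A_1&(3^2,2^4,1^2)& A_4+A_3&(5^3,1)\\
A_2+3A_1&(3^3,2^2,1^3)& A_5+A_1&(6^2,2^2)\\
2A_2+A_1&(3^4,2^2)& D_5(a_1)+A_2&(7,3^3)\\
A_3+A_1&(4^2,2^2,1^4)& &
\end{array}
$$
To check this, note that a pair $(k,k)$ contributes $A_{k-1}$, and that
$(3,1)$, $(5,1)$, $(5,3)$, $(7,3)$ contribute $2A_1$, $A_3$, $D_4(a_1)$,
$D_5(a_1)$. Subsystems of $E_8$ of the same type are conjugate, except for the
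types $4A_1$, $A_3+2A_1$, $2A_3$, $A_5+A_1$ and $A_7$, see \cite{dy}. For the
first three of these, our subsystem is a Levi subsystem of the Levi subsystem
$D_7$. For $A_5+A_1$, we take the one lying in that class of subsystems
$A_7\subset D_8$ which consists of Levi subsystems of $E_8$.

Each partition listed above is the type of a sum of blocks from
Lemma~\ref{lm:blocks}. For $(5,2^2,1)$ and $(6^2,2^2)$ there are two blocks,
both odd. In all other cases we can include a block of type $(2k+1,2k+1)$,
whose parity is at our disposal. So Lemma~\ref{lm:sum} gives a line.

Finally, consider $4A_1$ in type $E_7$, with the notation used for this orbit
in Lemma~\ref{lm:E7}. Let $\gamma_1,\gamma_2,\gamma_3$ be the roots belonging
to one monomial of the Pfaffian $q$. The roots
$\theta,\gamma_1,\gamma_2,\gamma_3$ are mutually orthogonal, a sum of
corresponding root vectors lies in $\Ob$, and
$\gamma_1+\gamma_2+\gamma_3=2\omega_7$. The roots orthogonal to $\gamma_1$ form
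a system $D_6$. The vector $(\gamma_2+\gamma_3)/2=\omega_7-\gamma_1/2$ is a
weight of this system of squared length $1$, where roots have squared length
$2$. So $\gamma_2,\gamma_3=\varepsilon_1\pm\varepsilon_2$ in suitable
coordinates, and $e_\theta+e_{\gamma_2}+e_{\gamma_3}$ has partition
$(3,2^2,1^5)$ in $\frso_{12}$.

By Proposition~\ref{prop:so}(a), this orbit of $\frso_{12}$ contains a line
$\psi$. Let $\ell$ be a non-zero linear form on $\C^2$. The pencil
$\psi+\ell\,e_{\gamma_1}$ leaves $\Ob$ only at the zero of $\ell$. Near this
point it is conjugate to $e_\theta+ze_{\gamma_1}+e_{\gamma_2}+e_{\gamma_3}$,
with a local coordinate $z$. By \eqref{eq:4A1} its defect is $2$. Together
with Lemma~\ref{lm:E7} this gives $\delta(4A_1)=2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Ob$ be a non-zero nilpotent orbit in a complex simple Lie algebra
$\frg$. Then
$$
\dim F(\Ob)=\tfrac12\dim\Ob-2-\delta(\Ob),
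$$
where
$$
\delta(\Ob)=
\begin{cases}
c(\lambda)/2&\mbox{for the orbit with partition $\lambda$ in $\frsp_N$},\\
1&\mbox{for an orbit with critical partition in $\frso_N$},\\
2&\mbox{for the orbit $4A_1$ in type $E_7$},\\
1&\mbox{for the orbit $D_4+A_1$ in type $E_7$},\\
0&\mbox{in all other cases.}
\end{cases}
$$
\end{thm}

\begin{proof}
The symplectic case follows from Lemma~\ref{lm:lower}(a) and
Proposition~\ref{prop:sp}. In the other cases write $\Ob=\Ind(\Ob')$ with
$\Ob'$ rigid in a standard Levi subalgebra $\frm$. If $\frm=\frg$, the claim is
contained in Proposition~\ref{prop:so} and Lemma~\ref{lm:exc}. So let
$\frm\ne\frg$. If $\delta(\Ob')=0$, then $\delta(\Ob)=0$ by
Lemma~\ref{lm:ind}. This covers type $A$. We now assume $\delta(\Ob')>0$.

If $\frg$ is orthogonal, then $\Ob'$ is an orbit with critical partition in the
orthogonal factor of $\frm$. Corollary~\ref{cor:twist} gives $\delta(\Ob)=0$.

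Let $\frg$ be exceptional. Apart from type $A$, the simple factors of $\frm$
have type $B_2$, $B_3$, $C_3$, $D_4,\dots,D_7$, $E_6$ or $E_7$. By what we have
shown, their rigid orbits of positive defect are $(2^2,1)$ in $B_2$,
$(2,1^4)$ in $C_3$, $(3,2^4,1)$ in $D_6$ and $4A_1$ in $E_7$. A Levi subalgebra
with one of these four factors has no further simple factor. This leaves five
pairs $(\frg,\frm)$:
$$
(F_4,B_2),\quad(F_4,C_3),\quad(E_8,D_6),\quad(E_8,E_7),\quad(E_7,D_6).
$$
The orbit $(2,1^4)$ of $C_3$ contains the orbit $(2^2,1)$ of $B_2$, and the
orbit $4A_1$ of $E_7$ contains the orbit $(3,2^4,1)$ of $D_6$. So
Corollary~\ref{cor:twist} applies to the first two pairs, with
$B_2\subset B_3$ and $\alpha=\alpha_1$. It applies to the next two with
$D_6\subset D_7$ and $\alpha=\alpha_8$. In these four cases $\delta(\Ob)=0$.

Hence in type $E_7$ at most one orbit other than $4A_1$ has positive defect,
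namely the one induced from the orbit $(3,2^4,1)$ of $D_6$. Its defect is at
most $1$ by Lemma~\ref{lm:ind}. By Lemma~\ref{lm:E7}, this orbit is $D_4+A_1$
and its defect is $1$.
\end{proof}

If $\frg\ne\frsl_2$, then $m\ge2$. By \cite[Theorem 1.1]{kw}, a Legendrian
component then exists exactly if $\delta(\Ob)=0$. This gives the answer to
\cite[Problem 2]{kw}.

\begin{cor}\label{cor:legendre}
Let $\frg\ne\frsl_2$. Then $F(\Ob)$ has no Legendrian component if and only if
$\Ob$ is a non-special symplectic orbit, an orthogonal orbit with critical
partition, or one of the orbits $4A_1$ and $D_4+A_1$ in type $E_7$.
\end{cor}

%
\section{An application}\label{s:appl}
%

We end by working out Theorem~\ref{thm:main} in some small cases.

\noindent
A) Consider the orbits of square zero, $\lambda=(2^r,1^{N-2r})$. In $\frsp_N$
the defect is $0$ for even $r$ and $N/2-r$ for odd $r$. In $\frso_N$ the
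partition is critical exactly if $N=2r+1$ and $r\equiv2$ modulo $4$. The orbits
of positive defect are the ones for which \cite[Theorem 1.2]{kw} finds no
Legendrian component. For the minimal symplectic orbit we have $m=N/2$ and
$\dim F(\Ob)=-1$. Indeed, the quadratic Veronese variety contains no line.

\noindent
B) In $\frsp_6$ the non-special orbits are $(2,1^4)$ and $(4,1^2)$. The second
has dimension $14$ and defect $1$. So $F(\Ob)$ has dimension $4$, whereas a
Legendrian subvariety of $\PP^{11}$ has dimension $5$.

\noindent
C) For $N\le20$, exactly five orbits of the algebras $\frso_N$, $N\ge5$, have
no Legendrian family of lines. Their partitions are
$$
(2^2,1),\quad(3,2^4,1),\quad(2^6,1),\quad(3,2^8,1),\quad(4^2,3,2^4,1).
$$

\noindent
D) The rigid partition $(5,4^2,3,2^4,1)$ is the type of the sum of the even
blocks $(5,3)$, $(4,4)$, $(1)$ and two odd blocks $(2,2)$. So this orbit of
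$\frso_{25}$ contains a line. If we drop one block $(2,2)$, we obtain the
critical partition $(5,4^2,3,2^2,1)$. Every line in the closure of this orbit
of $\frso_{21}$ meets the boundary, and the largest families of lines through
a general point have dimension $m-3$.

\end{document}
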